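\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Rep}{\mathsf{Rep}}

\begin{document}

\title{Short proofs for Directed Feedback Vertex Set\\ parameterized by treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonamy, Kowalik, Nederlof, Pilipczuk, Soca\l a and Wrochna determined how the complexity of \textsc{Directed Feedback Vertex Set} depends on the treewidth $t$. Time $2^{\Oh(t)}\cdot n^{\Oh(1)}$ suffices on planar digraphs, while on general digraphs $2^{\Oh(t\log t)}\cdot n^{\Oh(1)}$ is both achievable and, under the Exponential Time Hypothesis, optimal. We give short elementary proofs of all three statements. The planar case needs neither the $\chi$-boundedness of circle graphs nor sphere-cut decompositions: it rests on encoding reachability in a disk by four bracket words. The lower bound is obtained directly from \textsc{3SAT}.
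\end{abstract}

\section{Introduction}

A \emph{directed feedback vertex set} of a digraph is a set of vertices that meets every directed cycle. The problem of finding a smallest one is called \textsc{Directed Feedback Vertex Set} (\textsc{DFVS}). With arcs in place of vertices it becomes \textsc{Directed Feedback Arc Set} (\textsc{DFAS}).

Chen et al.~\cite{Chen} showed that both problems are fixed-parameter tractable in the size of the solution, and Lokshtanov, Saurabh and Xue~\cite{LSX} recently achieved single-exponential dependence on this parameter for planar \textsc{DFVS}. The parameterization by the treewidth of the underlying undirected graph was settled by Bonamy et al.~\cite{Bonamy}, through the following three theorems. Throughout, $n$ is the number of vertices of the input digraph and $t$ is its treewidth.

\begin{theorem}[\cite{Bonamy}]\label{thm:general}
\textsc{DFVS} and \textsc{DFAS} can be solved in time $2^{\Oh(t\log t)}\cdot n^{\Oh(1)}$.
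\end{theorem}

\begin{theorem}[\cite{Bonamy}]\label{thm:lower}
Assuming the Exponential Time Hypothesis, neither \textsc{DFVS} nor \textsc{DFAS} can be solved in time $2^{o(t\log t)}\cdot n^{\Oh(1)}$.
\end{theorem}

\begin{theorem}[\cite{Bonamy}]\label{thm:planar}
On planar digraphs, \textsc{DFVS} can be solved in time $2^{\Oh(t)}\cdot n^{\Oh(1)}$.
\end{theorem}

\subparagraph*{Our contribution.}
We give simpler proofs of Theorems~\ref{thm:lower} and~\ref{thm:planar}, and obtain Theorem~\ref{thm:general} by changing one step of the planar algorithm. The only earlier proofs we know of are those in~\cite{Bonamy}. Apart from basic plane topology and minimum cut computations, the one result we use without proof is the textbook fact that graphs of small treewidth have small balanced separators.

The heart of Theorem~\ref{thm:planar} is that digraphs drawn in a disk induce only $2^{\Oh(m)}$ reachability relations on $m$ boundary points. In~\cite{Bonamy} this takes a closure operator on sets of chords, six lemmas that produce and count generating sets with few pairwise crossing chords, and the theorem of Gy\'arf\'as~\cite{Gyarfas} that circle graphs are $\chi$-bounded. We replace all of this with one observation. Number the points along the boundary. For $i<j$, whether $i$ reaches $j$ can be read off from two pointers: the last point that $i$ reaches and the first point that reaches $j$. Pointers of the same kind do not cross, so they can be written down as a bracket word.

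The original algorithm also relies on sphere-cut decompositions~\cite{Dorn}, and hence on the work of Seymour and Thomas~\cite{ST} on planar branchwidth. We only need to process vertex sets whose complement is connected, because cutting the sphere along a tree in the complement provides the disk. A recursion on balanced separators can maintain this property. The resulting algorithm is deterministic and never computes an embedding.

The original proof of Theorem~\ref{thm:lower} starts from the hardness of \textsc{$k\times k$ Hitting Set with thin sets}~\cite{LMS} and passes through two satisfiability problems for permutations. We go from \textsc{3SAT} to \textsc{DFVS} in one step, with a bidirected complete multipartite graph as the clause gadget.

Several ingredients are borrowed. From~\cite{Bonamy} we take the use of reachability patterns and of orderings as states, and the encoding of a value by the position of a vertex relative to a fixed chain. The exchange property of crossing paths is classical. The closest precedent for our use of it is the work of Italiano et al.~\cite[Section~4]{IKLS}, who split the reachability matrix of a face into bipartite blocks of simple structure. The separator recursion is that of Robertson and Seymour~\cite{RS}, and rearranging a decomposition to make its sides connected is an idea found in~\cite{ST,FN}. Grouping variables into blocks of logarithmic size follows the method of Lokshtanov, Marx and Saurabh~\cite{LMS}.

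\subparagraph*{Organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:patterns} counts patterns. Sections~\ref{sec:planar}, \ref{sec:general} and~\ref{sec:lower} prove Theorems~\ref{thm:planar}, \ref{thm:general} and~\ref{thm:lower}, respectively. Section~\ref{sec:conclusions} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Notation.}
We write $[m]=\{1,\dots,m\}$, and logarithms are binary. A digraph $G$ has vertex set $V$ and may contain loops and opposite arcs. Walks and cycles are directed. Edges, neighbors, connectivity, trees and treewidth refer to the underlying undirected graph, and the empty graph counts as connected. For $C\subseteq V$, the set $N(C)$ consists of the vertices outside $C$ that have a neighbor in $C$. A \emph{solution} is a set $W\subseteq V$ such that $G-W$ is acyclic.

\subparagraph*{Balanced separations.}
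A \emph{separation} of a set $C\subseteq V$ is a partition $(A,S,B)$ of $C$ into possibly empty parts, with no edge between $A$ and $B$.

\begin{lemma}[{see \cite[Lemma~7.20]{Book}}]\label{lem:balanced}
If $G$ has treewidth at most $t$ and $T\subseteq V$, then $V$ has a separation $(A,S,B)$ with $|S|\le t+1$ and $|A\cap T|,|B\cap T|\le \frac23|T|$.
\end{lemma}

Such a separation can be found in time $3^{|T|}\cdot n^{\Oh(1)}$ without knowing $t$. Try every distribution of $T$ among the three parts that meets the balance condition, extend it to $V$ by a minimum vertex cut computation when possible, and keep the result with the smallest $S$.

\subparagraph*{Exponential Time Hypothesis.}
We use this hypothesis (ETH)~\cite{IPZ} only through its immediate consequence that \textsc{3SAT} with $q$ variables cannot be solved in time $2^{o(q)}$.

\section{Connectivity patterns}\label{sec:patterns}

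Two paths that cross in a disk can exchange their final segments. The following definition records the effect of this on their endpoints.

\begin{definition}
A set $R\subseteq\{(i,j): 1\le i<j\le m\}$ is \emph{closed} if for all $a<b<c<d$,
\[
(a,c),(b,d)\in R\quad\Longrightarrow\quad (a,d),(b,c)\in R .
\]
\end{definition}

Each of the two conclusions is used once in the next proof. The pair $(b,c)$ shows that the pointers determine $R$, and the pair $(a,d)$ shows that they do not cross.

\begin{lemma}\label{lem:closed}
For each $m\geq 1$ there are at most $81^m$ closed sets.
\end{lemma}

\begin{proof}
Let $R$ be closed, and for $i,j\in[m]$ put
\[
r(i)=\max\bigl(\{i\}\cup\{j':(i,j')\in R\}\bigr),\qquad
\ell(j)=\min\bigl(\{j\}\cup\{i':(i',j)\in R\}\bigr).
\]
These two maps determine $R$, since for $i<j$ we have
\[
(i,j)\in R\quad\Longleftrightarrow\quad \ell(j)\le i\ \text{ and }\ j\le r(i).
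\]
The forward implication holds by definition. Conversely, the inequalities imply that $(\ell(j),j)$ and $(i,r(i))$ belong to $R$. Either one of these pairs is $(i,j)$, or $\ell(j)<i<j<r(i)$ and closedness gives $(i,j)\in R$.

Next, there are no $i,j$ with $i<j<r(i)<r(j)$: closedness would give $(i,r(j))\in R$, contrary to the maximality of $r(i)$. So any two of the intervals $[i,r(i)]$ are nested or have disjoint interiors. For $p=1,\dots,m$ in turn, write one closing bracket for each $i<p$ with $r(i)=p$, and then write an opening bracket if $r(p)>p$ and a dot otherwise. The opening brackets and dots mark the positions $1,\dots,m$, and matching the brackets recovers $r$. The word has length less than $2m$ and uses three symbols, so there are at most $9^m$ possible maps $r$. Reversing the order of $[m]$ gives the same bound for $\ell$.
\end{proof}

This already gives the combinatorial bound of~\cite{Bonamy}. A reachability relation on $m$ boundary points of a disk is described by two closed sets, one for each direction, so there are at most $81^{2m}$ such relations. We spell the argument out for the variant that our algorithm uses.

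\begin{definition}
Let $X\subseteq C\subseteq V$. A \emph{passage through $C\setminus X$} is a walk that has both ends in $N(C)$, has at least one internal vertex, and has all its internal vertices in $C\setminus X$. The \emph{pattern} $P_C(X)$ is the set of pairs $(u,v)$, possibly with $u=v$, such that some passage through $C\setminus X$ leads from $u$ to $v$.
\end{definition}

\begin{theorem}\label{thm:patterns}
If $G$ is planar and $G-C$ is connected, then the subsets of $C$ have only $2^{\Oh(|N(C)|)}$ distinct patterns.
\end{theorem}

\begin{proof}
Let $T=N(C)$. We may assume $|T|\ge2$. Take an inclusion-minimal tree $F$ in $G-C$ that contains $T$. The degrees in $F$ sum to $2|V(F)|-2$, and its vertices outside $T$ have degree at least two. Hence $m:=\sum_{v\in T}\deg_F(v)<2|T|$.

Draw $G$ on the sphere and cut the sphere open along $F$. The result is a closed disk, bounded by the tour around $F$, in which each vertex $v$ of $F$ has $\deg_F(v)$ boundary copies. The set $C$ lies in the interior, and every arc between $C$ and $T$ is now attached to one copy of its end in $T$. Number the copies of the vertices of $T$ as $1,\dots,m$ along the boundary.

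With this disk fixed, consider any $X\subseteq C$. Write $i\leadsto j$ if some passage through $C\setminus X$ starts at copy $i$ and ends at copy $j$. The relation $\leadsto$ determines $P_C(X)$. Suppose that $a<b<c<d$, $a\leadsto c$ and $b\leadsto d$. The ends of the two passages alternate on the boundary, so the passages meet in the disk. Since the four copies are distinct, they meet at a vertex of $C\setminus X$. Exchanging their final segments there gives $a\leadsto d$ and $b\leadsto c$.

Thus $\{(i,j):i<j,\ i\leadsto j\}$ is closed. Reversing all arcs shows that $\{(i,j):i<j,\ j\leadsto i\}$ is closed too. These two sets and $\{i:i\leadsto i\}$ determine $\leadsto$. By Lemma~\ref{lem:closed}, there are at most $81^{2m}\cdot2^m=2^{\Oh(|T|)}$ patterns.
\end{proof}

\section{Dynamic programming on planar digraphs}\label{sec:planar}

Components can be solved separately, so let $G$ be connected and of treewidth at most $t$. In this section planarity is used only in the running time analysis.

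\subparagraph*{Splitting.}
Call a set $C\subseteq V$ \emph{good} if $G-C$ is connected and $|N(C)|\le 3t+6$. In particular, $V$ is good.

\begin{lemma}\label{lem:split}
Given a nonempty good set $C$, one can find in time $2^{\Oh(t)}\cdot n^{\Oh(1)}$ a separation $(A,S,B)$ of $C$ such that $A$ and $B$ are good and $1\le|S|\le t+2$.
\end{lemma}

\begin{proof}
Since $G$ and $G-C$ are connected, there is $v\in C$ such that $Q=(V\setminus C)\cup\{v\}$ induces a connected subgraph. Let $(A_0,S_0,B_0)$ be given by Lemma~\ref{lem:balanced} for $T=N(C)$. Restrict this separation to $C$ and move $v$ to the middle part, obtaining $(A,S,B)$. Then $|S|\le t+2$ and
\[
N(A)\subseteq S_0\cup\{v\}\cup\bigl(A_0\cap N(C)\bigr),
\]
so $|N(A)|\le (t+2)+(2t+4)=3t+6$. The same bound holds for $B$.

Suppose that $G-A$ is disconnected. One of its components contains $Q$. Let $D\subseteq C\setminus\{v\}$ be the vertex set of another, and move all of $D$ into $A$. As $N(D)\subseteq A$, the result is again a separation of $C$, and neither $N(A)$ nor $N(B)$ gains a vertex. Since $G$ is connected, $D$ contains a neighbor of the old set $A$, and this vertex must have been in $S$. So $S$ shrinks, but still contains $v$.

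Repeat this step, and the symmetric one for $B$, as long as possible. After at most $t+1$ steps both $G-A$ and $G-B$ are connected.
\end{proof}

\subparagraph*{Replacing part of a solution.}
Call $X\subseteq C$ \emph{feasible} for $C$ if $G[C\setminus X]$ is acyclic.

\begin{lemma}\label{lem:replace}
Let $W$ be a solution and let $\prec$ be a topological ordering of $G-W$. Suppose that $X$ is feasible for $C$, and that $u\prec v$ for all $(u,v)\in P_C(X)$ with $u,v\notin W$. Then $(W\setminus C)\cup X$ is a solution.
\end{lemma}

\begin{proof}
A cycle avoiding $(W\setminus C)\cup X$ has a vertex outside $C$, as $X$ is feasible. From each such vertex $u$, the cycle proceeds to the next such vertex $v$ by an arc of $G-W$ or by a passage through $C\setminus X$. In both cases $u\prec v$, which cannot hold all the way around a cycle.
\end{proof}

The set $X=W\cap C$ satisfies the hypotheses of the lemma, and therefore so does every feasible set with the same pattern.

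\subparagraph*{The algorithm.}
For a good set $C$ we recursively compute a family $\Rep(C)$ of subsets of $C$. Put $\Rep(\emptyset)=\{\emptyset\}$. For nonempty $C$ proceed as follows.
\begin{enumerate}[nosep]
\item Find $(A,S,B)$ by Lemma~\ref{lem:split}, and compute $\Rep(A)$ and $\Rep(B)$.
\item List the sets $X_A\cup Z\cup X_B$ with $X_A\in\Rep(A)$, $Z\subseteq S$ and $X_B\in\Rep(B)$. Those that are feasible for $C$ are the \emph{candidates}.
\item For each pattern that occurs among the candidates, put one smallest candidate with this pattern into $\Rep(C)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
We show the following by induction on $|C|$.
\begin{quote}
$(*)$\quad For every solution $W$ there is $X\in\Rep(C)$ such that $(W\setminus C)\cup X$ is a solution of size at most $|W|$.
\end{quote}
This is trivial for $C=\emptyset$. Otherwise apply $(*)$ for $A$ to $W$, and then $(*)$ for $B$ to the result. We obtain a solution $W'$ with $|W'|\le|W|$ that agrees with $W$ outside $C$, and for which $W'\cap C$ is a candidate. Step~3 keeps a candidate $X$ that has the same pattern as $W'\cap C$ and is no larger. Lemma~\ref{lem:replace}, applied to $W'$ and $X$, gives $(*)$.

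Every member of $\Rep(V)$ is feasible for $V$, so it is a solution. By $(*)$, the family $\Rep(V)$ contains a minimum solution.

The sets $S$ found in different calls are nonempty and disjoint, so there are at most $n$ calls with $C\neq\emptyset$. By Theorem~\ref{thm:patterns}, every family $\Rep(C)$ has size $2^{\Oh(t)}$. Hence each call lists $2^{\Oh(t)}\cdot 2^{t+2}\cdot 2^{\Oh(t)}$ sets. Feasibility and the pattern of a set are computed in polynomial time by graph search, and Step~3 is done by sorting. The total time is $2^{\Oh(t)}\cdot n^{\Oh(1)}$.
\end{proof}

\section{Dynamic programming on general digraphs}\label{sec:general}

Without planarity there may be too many patterns, so we index the stored sets by orderings.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Change Step~3 as follows. For each $Y\subseteq N(C)$ and each strict linear order $\prec$ on $Y$, keep one smallest candidate $X$ such that $u\prec v$ for all $(u,v)\in P_C(X)\cap Y^2$, if there is one. This keeps at most $2^{3t+6}(3t+6)!$ sets, so the running time is $2^{\Oh(t\log t)}\cdot n^{\Oh(1)}$.

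In the proof of $(*)$, take $Y=N(C)\setminus W'$, ordered by a topological ordering of $G-W'$. The candidate $W'\cap C$ qualifies for this choice. So a candidate of no larger size is kept for it, and Lemma~\ref{lem:replace} applies as before.

For \textsc{DFAS}, subdivide every arc and let $U$ be the set of new vertices. The treewidth is now at most $\max(t,2)$, and feedback arc sets correspond to solutions contained in $U$. Allow only $Z\subseteq S\cap U$ in Step~2, and only $W\subseteq U$ in $(*)$. The proof is otherwise unchanged.
\end{proof}

\section{Lower bound}\label{sec:lower}

We represent a block of variables by a single vertex. Its position in a topological ordering, relative to a fixed directed path, encodes an assignment to the block.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\varphi$ be a 3-CNF formula with $q$ variables. We may assume that its clauses are nonempty and distinct, so there are $\Oh(q^3)$ of them. Let $k\ge2$ be the least power of two with $k\log k\ge q$. Then $k\log k=\Oh(q)$. After adding unused variables, divide the variables into $k$ blocks of size $\log k$, and number the assignments to each block from $1$ to $k$. For a clause $K$, let $L_K$ be the set of pairs $(i,j)$ such that assignment $j$ to block $i$ makes a literal of $K$ true. A clause meets at most three blocks, so $1\le|L_K|\le3k$.

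\smallskip\noindent\emph{Construction.}
Start with vertices $x_1,\dots,x_k$ and a directed path $p_0\to p_1\to\dots\to p_k$. Call these $2k+1$ vertices the \emph{core}. For every clause $K$ and every $(i,j)\in L_K$, add two new vertices $u,v$ and the arcs
\[
p_{j-1}\to u\to x_i\to v\to p_j .
\]
We call $\{u,v\}$ a \emph{link} of $K$ of \emph{type} $(i,j)$. Finally, join any two vertices that lie in different links of the same clause by arcs in both directions. Let $G$ be the resulting digraph, and put $b=\sum_K(2|L_K|-2)$.

The digraph $G$ is built in time polynomial in $q$. Deleting the core leaves components with at most $6k$ vertices each, so $G$ has treewidth at most $8k$. We claim that $\varphi$ is satisfiable if and only if $G$ has a solution of size at most $b$.

\smallskip\noindent\emph{From an assignment to a solution.}
Suppose that giving assignment $j_i$ to block $i$, for each $i$, satisfies $\varphi$. For each clause keep one link whose type has the form $(i,j_i)$, and delete its other links. This deletes $b$ vertices. Give $p_j$ height $4j$ and $x_i$ height $4j_i-2$. In a kept link of type $(i,j_i)$, give $u$ height $4j_i-3$ and $v$ height $4j_i-1$. Height increases along every remaining arc, so no cycle remains.

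\smallskip\noindent\emph{From a solution to an assignment.}
Let $W$ be a solution with $|W|\le b$. Because of the cycles of length two, the surviving link vertices of a clause $K$ all lie in one link. So $W$ contains at least $2|L_K|-2$ link vertices of $K$. By the choice of $b$, equality holds for every clause and $W$ avoids the core. In particular, one whole link of each clause survives.

If links $\{u,v\}$ and $\{u',v'\}$ of types $(i,j)$ and $(i,j')$ with $j<j'$ both survived, then
\[
x_i\to v\to p_j\to\dots\to p_{j'-1}\to u'\to x_i
\]
would be a cycle of $G-W$. So the surviving links prescribe at most one assignment to each block. Any assignment that follows these prescriptions satisfies every clause. This proves the claim.

An algorithm for \textsc{DFVS} with running time $2^{o(t\log t)}\cdot n^{\Oh(1)}$ would therefore decide $\varphi$ in time $2^{o(k\log k)}\cdot q^{\Oh(1)}=2^{o(q)}$, contradicting ETH.

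\smallskip\noindent\emph{Arc deletion.}
We use the standard vertex splitting. Replace each vertex $w$ of $G$ by an arc $w^-\to w^+$, and each arc $z\to w$ by $z^+\to w^-$. Doubling the bags shows that the treewidth is at most $16k+1$. Every cycle through $z^+\to w^-$ also uses $w^-\to w^+$, so some minimum feedback arc set consists only of arcs of the latter kind. A set of such arcs meets all cycles exactly when the corresponding vertices form a solution of $G$. The two optima are thus equal, and the lower bound holds for \textsc{DFAS} as well.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Planarity enters these proofs in one place, Theorem~\ref{thm:patterns}, where it forces passages with alternating ends to meet. The rest of the planar algorithm is shared with the general case. We have made no attempt to optimize constants, and the base of the exponential that our proof gives in Theorem~\ref{thm:planar} is large. A natural first step towards a smaller base would be to find the exact exponential growth rate of the number of reachability relations in a disk.

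\end{document}
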